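\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\un}{\underline}
\newcommand{\wh}{\widehat}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\Nb}{\operatorname{Nb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\defn}[1]{\medskip\noindent{\sc #1:}}

\title[A short construction of symbolic dynamics]{A short construction of symbolic dynamics for non-uniformly hyperbolic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Li and Liu and of Buzzi, Crovisier, Lima, Luo and Yang. For a $C^{1+\beta}$ flow on a closed manifold, a single locally compact topological Markov flow codes all $\chi$-hyperbolic measures that do not charge the fixed points, and the coding is H\"older and finite-to-one.

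The proof needs no Pesin charts, invariant manifolds, global Poincar\'e section or rescaling near the singularities. Hyperbolicity is recorded by one Lipschitz function on the manifold, and finite fibres come from a lexicographic selection of paths.
\end{abstract}

\maketitle

\section{Introduction}

Sarig showed that a $C^{1+\beta}$ surface diffeomorphism has a finite-to-one coding, by a countable Markov shift, of all its ergodic measures with entropy above a given positive threshold \cite{Sarig}. Ben Ovadia treated hyperbolic measures in any dimension \cite{BO}. For three dimensional flows without fixed points, Lima and Sarig coded one measure at a time \cite{LS}. Buzzi, Crovisier and Lima then coded all measures with a given amount of hyperbolicity at once \cite{BCL}, and Lima, Mongez and Nascimento removed the restriction on the dimension \cite{LMN}.

Fixed points were allowed in two independent works of 2026. Li and Liu rescale sections and return maps by the speed of the flow \cite{LL}. Buzzi, Crovisier, Lima, Luo and Yang rescale the Riemannian metric \cite{BCLLY}. Both works then adapt the construction of \cite{BCL,LMN}, which takes some sixty pages. Here we prove the same theorem directly, without using any result from these papers.

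Let $\vf=\{\vf^t\}$ be the flow of a $C^{1+\beta}$ vector field $X$, $\beta>0$, on a closed $C^\infty$ Riemannian manifold $M$. Write $\Sing$ for the set of zeroes of $X$, and fix $\chi>0$.

\defn{$\chi$-hyperbolic measure} An invariant probability measure such that, almost everywhere, all Lyapunov exponents except the one of the flow direction have modulus larger than $\chi$.

\begin{maintheorem}
There are a locally compact topological Markov flow $(\Sigma_r,\sigma_r)$ and a map $\pi_r:\Sigma_r\to M$, with $\pi_r\circ\sigma_r^t=\vf^t\circ\pi_r$ for all $t$, that have the following properties.
\begin{enumerate}[{\rm (1)}]
\item The maps $r$ and $\pi_r$ are H\"older continuous. Moreover $\pi_r$ is $X$-scaled H\"older continuous: there are $C>0$ and $\kappa\in(0,1)$ such that
$$d_M(\pi_r(z),\pi_r(z'))\le C\|X(\pi_r(z))\|\,d_r(z,z')^\kappa$$
whenever $z=(\un v,t)$ and $z'=(\un w,t')$ satisfy $v_0=w_0$.
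\item If $\mu$ is $\chi$-hyperbolic and $\mu(\Sing)=0$, then $\mu$-a.e. point lies in $\pi_r[\Sigma_r^\#]$.
\item Every point of $M$ has finitely many preimages in $\Sigma_r^\#$.
\end{enumerate}
\end{maintheorem}

This is the Main Theorem of \cite{BCLLY}. The symbolic notation is recalled in Section \ref{s.prelim}. We do not discuss the further properties of the particular coding of \cite{BCLLY} listed in their Theorem 4.1, nor their results on homoclinic classes.

\subsection{Scheme of proof}

We first build a coding whose fibres may be infinite, and then we thin it out. Three definitions describe what the second step needs from the first.

\defn{Markov coding} A triple $(\Sigma,r,\pi)$, where $\Sigma$ is the Markov shift of a locally finite graph, and $r:\Sigma\to[0.9,1.1]$ and $\pi:\Sigma\to M$ are continuous maps with $\pi(\sigma\un v)=\vf^{r(\un v)}(\pi(\un v))$. It defines a semiconjugacy $\pi_r(\un v,t)=\vf^t(\pi(\un v))$.

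\defn{Itineraries, visits, neighbors} An \emph{itinerary} of $y\in M$ is a sequence $(v_n,t_n)_{n\in\Z}$ with $\un v\in\Sigma^\#$ and
\begin{equation}\label{e.itin}
\vf^{t_n}(y)=\pi(\sigma^n\un v),\qquad t_{n+1}-t_n=r(\sigma^n\un v)\qquad\text{for all }n.
\end{equation}
A \emph{visit} of $y$ is a term of some itinerary of $y$. Vertices $v,w$ are \emph{neighbors} if some point has visits $(v,t)$ and $(w,t')$ with $|t-t'|\le1$. We write $\Nb(v)$ for the set of neighbors of $v$.

\medskip
The preimages of $y$ in $\Sigma_r^\#$ correspond to its itineraries with $t_0\le0<t_1$, through $z=(\un v,-t_0)$.

\defn{Rigid coding} A Markov coding with a set $D(v)$ for each vertex $v$, such that $\pi(\un v)\in D(v_0)$ for all $\un v\in\Sigma$ and:
\begin{enumerate}[(R1)]
\item If $p$ and $\vf^t(p)$ lie in $D(v)$ and $|t|\le8$, then $t=0$.
\item If $\un v\in\Sigma$, and $\vf^{t_n}(y)\in D(v_n)$ and $|t_{n+1}-t_n|\le8$ for all $n$, then \eqref{e.itin} holds.
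\item Each set $\Nb(v)$ is finite. If $\un u\in\Sigma$ and $u_0\in\Nb(v)$, then $\vf^t(\pi(\un u))\in D(v)$ for some $|t|\le2$.
\end{enumerate}

\begin{theorem}\label{t.first}
After multiplying $X$ and $\chi$ by a small constant, there is a rigid coding $(\Sigma,r,\pi)$ such that:
\begin{enumerate}[{\rm (1)}]
\item For some $C>0$ and $\kappa\in(0,1)$, the function $r$ is $\kappa$-H\"older, and
$$d_M(\pi(\un v),\pi(\un w))\le C\|X(\pi(\un v))\|\,d(\un v,\un w)^\kappa\quad\text{whenever }v_0=w_0.$$
\item If $\mu$ is $\chi$-hyperbolic and $\mu(\Sing)=0$, then $\mu$-a.e. point has an itinerary.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t.second}
Let $(\Sigma,r,\pi)$ be a rigid coding. There are a Markov shift $\wh\Sigma$ on a locally finite graph and a one-block map $\iota:\wh\Sigma\to\Sigma$ with the following property. For the coding given by $\wh r=r\circ\iota$ and $\wh\pi=\pi\circ\iota$, every point with an itinerary has at least one, and only finitely many, preimages in $\wh\Sigma^\#_{\wh r}$.
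\end{theorem}

These theorems are proved in Sections \ref{s.first} and \ref{s.second}. The argument departs from the earlier ones in three places.
\begin{enumerate}[$\circ$]
\item We measure hyperbolicity at $x$ by a time $T$ in which every normal vector grows, forward or backward, and by the radius of a ball on which this persists. The result is a \emph{Lipschitz} function $\rho$. Comparing its values at nearby points is immediate, whereas comparing Lyapunov norms requires Sarig's inverse theorem. The singularities cost only one more inequality, $\|X(x)\|\ge e^{-T}$.
\item We use only edges that lie on cycles. Shadowing then reduces to periodic paths, a finite dimensional problem in which an a priori estimate gives existence. This replaces the graph transform.
\item We obtain finite fibres by always choosing the least available symbol. This replaces the Bowen--Sinai refinement.
\end{enumerate}

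Several ideas are borrowed. Coding by pseudo-orbits, and bounding fibres by excluding pairs of paths that split and rejoin, go back to Bowen \cite{Bowen}. Slowly varying scales come from Pesin theory. Forcing them to be maximal by a rule on edges is Sarig's idea \cite{Sarig}, and comparing them with a quantity defined in continuous time follows \cite{BCL}. Our growth condition is a finite time form of the quasi-Anosov condition, which is known to imply hyperbolicity on compact chain recurrent sets; see Ma\~n\'e \cite{Mane} and Churchill, Franke and Selgrade \cite{CFS}. Theorem \ref{t.second} adapts to flows and countable alphabets the lexicographic selection of Marcus, Petersen and Williams \cite{MPW}. We combine it with the subset construction, as is done for shortlex automatic structures on groups \cite{Epstein}.

\subsection{Preliminaries}\label{s.prelim}

Graphs are directed and countable. A graph is \emph{locally finite} if each vertex has finitely many incoming and outgoing edges.

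\defn{Topological Markov shift} The set $\Sigma$ of paths $\un v=(v_n)_{n\in\Z}$ in a graph, with the left shift $\sigma$ and the distance $d(\un v,\un w)=\exp(-\inf\{|n|:v_n\ne w_n\})$. A path is in $\Sigma^\#$ if some vertex occurs at infinitely many positive indices and some vertex occurs at infinitely many negative indices.

\defn{Topological Markov flow} The suspension flow $\sigma_r$ on $\Sigma_r=\{(\un v,t):0\le t<r(\un v)\}$, where $r$ is continuous and bounded away from $0$ and $\infty$. It is called locally compact when the graph is locally finite. We put $\Sigma_r^\#=\{(\un v,t):\un v\in\Sigma^\#\}$.

\defn{Bowen--Walters metric \cite{BW,LS}} Using the height $\theta=t/r(\un v)$, identify $\Sigma_r$ with the quotient of $\Sigma\times\R$ by $(\un v,\theta+1)\sim(\sigma\un v,\theta)$. A vertical segment has length equal to the variation of $\theta$. For $0\le\theta<1$, the horizontal segment from $(\un v,\theta)$ to $(\un w,\theta)$ has length $(1-\theta)d(\un v,\un w)+\theta d(\sigma\un v,\sigma\un w)$. The distance $d_r$ is the infimum of the lengths of broken lines made of such segments.

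\medskip
Besides elementary facts, we use two classical theorems. The first is Brouwer's \emph{invariance of domain}: a continuous injection from an open subset of $\R^k$ to $\R^k$ has open image.

The second is the \emph{Oseledets theorem} \cite{BP}, in the following form. Let $\mu$ be a compactly supported invariant probability measure of a $C^1$ flow on $\R^m$. For $\mu$-a.e. $y$ there are a splitting $\R^m=\bigoplus E_i$ and distinct numbers $\lambda_i$ such that, as $t\to\pm\infty$:
\begin{enumerate}[$\circ$]
\item $\log|D\vf^t_y\xi|=\lambda_it+o(|t|)$, uniformly over unit vectors $\xi\in E_i$;
\item the projections associated with the splitting $\bigoplus D\vf^t_yE_i$ have norms $e^{o(|t|)}$.
\end{enumerate}

\section{A rigid coding: proof of Theorem \ref{t.first}}\label{s.first}

\subsection{Normalization}

We may assume that $M$ is connected and $\beta\le1$. Embed $M$ smoothly in $\R^m$. On $M$ the Euclidean distance and norm are comparable to the Riemannian ones, and from now on we use the Euclidean ones.

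Let $\pr$ be the nearest point projection, defined near $M$. Extend $X$ by the formula $X(\pr p)-2\chi(p-\pr p)$, and cut it off away from $M$. This gives a compactly supported $C^{1+\beta}$ field on $\R^m$, still called $X$. The gradient of $\frac12\dist(\cdot,M)^2$ is $p-\pr p$, which is orthogonal to $X(\pr p)$. Hence
\begin{equation}\label{e.normal}
\dist(\vf^t(p),M)=e^{-2\chi t}\dist(p,M)\qquad\text{for $t\ge0$ and $p$ near $M$.}
\end{equation}

Multiply $X$ and $\chi$ by a small constant so that $\|DX\|\le10^{-3}$ and $\chi\le1$. Then $\|D\vf^t\|\le e^{|t|/1000}$. So for $|t|\le100$ the map $\vf^t$ is $2$-Lipschitz and changes $|X|$ by a factor of at most $2$.

Below, $C$ denotes constants that depend only on the data fixed so far. Put $f=\vf^1$. The maps $Df^{\pm1}$ are $\beta$-H\"older, so the chain rule gives
\begin{equation}\label{e.holder}
\|Df^{\pm T}_p-Df^{\pm T}_{p'}\|\le C4^T|p-p'|^\beta\qquad(T\ge1).
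\end{equation}

When $X(x)\neq0$, let $N_x=X(x)^\perp\subset\R^m$, let $P_x$ be the orthogonal projection onto $N_x$, and let $A^k_x=P_{f^k(x)}Df^k_x$ for $k\in\Z$. This is the linear Poincar\'e flow at integer times. Since $Df$ preserves $X$, we have
$$A^k_xP_x=A^k_x,\qquad A^j_{f^k(x)}A^k_x=A^{j+k}_x,\qquad\|A^k_x\|\le2^{|k|}.$$
Also, for nonsingular $x$ and $x'$,
\begin{equation}\label{e.proj}
\|P_x-P_{x'}\|\le C|x-x'|/|X(x)|.
\end{equation}

\begin{lemma}\label{l.box}
Let $X(x)\ne0$ and $|p-x|\le|X(x)|$. There is a unique $\tau_x(p)\in[-10,10]$ such that the point $\Pi_x(p):=\vf^{\tau_x(p)}(p)$ lies in $x+N_x$. The maps $\tau_x$ and $\Pi_x$ are $C^1$, and
\begin{align*}
|\tau_x(p)|&\le2|p-x|/|X(x)|,&|\Pi_x(p)-x|&\le7|p-x|,\\
\|D\tau_x(p)\|&\le C/|X(x)|,&\|D\Pi_x(p)-P_x\|&\le C|p-x|/|X(x)|.
\end{align*}
\end{lemma}

\begin{proof}
For $|t|\le10$ we have $|X(\vf^tp)|\le3|X(x)|$. Hence $|\vf^tp-x|\le31|X(x)|$ and $|X(\vf^tp)-X(x)|\le\frac12|X(x)|$. So the function $t\mapsto\langle\vf^tp-x,X(x)\rangle/|X(x)|^2$ has derivative at least $\frac12$. This gives existence, uniqueness and the first two bounds.

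Write $\tau=\tau_x(p)$ and $p^*=\Pi_x(p)$. By the implicit function theorem,
$$D\tau_x(p)\xi=-\frac{\langle D\vf^\tau_p\xi,X(x)\rangle}{\langle X(p^*),X(x)\rangle},\qquad D\Pi_x(p)\xi=D\vf^\tau_p\xi+(D\tau_x(p)\xi)X(p^*).$$
The last two bounds follow, because $\|D\vf_p^\tau-{\rm Id}\|\le|\tau|$ and $|X(p^*)-X(x)|\le|p-x|$.
\end{proof}

\subsection{The scale function}

Put $\ve=\chi/4\le1/4$ and $K=10/\beta$. Let $\delta>0$ be small. The constants $C$ do not depend on $\delta$. We decrease $\delta$ finitely many times, mostly to have $Cq^a\le q^b$ for $q\le\delta$ and given exponents $a>b$.

\defn{The sets $U_T$} For an integer $T\ge1$, let $U_T$ be the set of $x\in M$ such that
$$|X(x)|\ge e^{-T}\quad\text{and}\quad\max\{|A^T_x\xi|,|A^{-T}_x\xi|\}\ge4e^{2\ve T}|\xi|\ \text{ for all }\xi\in N_x.$$

\defn{The functions $\rho$ and $\bar\rho$} For $x\in M$, let
$$\rho(x)=\sup_{T\ge1}\min\{\delta,\ e^{-KT},\ \dist(x,M\setminus U_T)\},\qquad\bar\rho(x)=\min_{|t|\le1}\rho(\vf^t(x)).$$

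The function $\rho$ is $1$-Lipschitz, so $\bar\rho$ is $2$-Lipschitz. If $\rho(x)>q>0$, then there is $T$ with
\begin{equation}\label{e.T}
x\in U_T\quad\text{and}\quad|X(x)|\ge e^{-T}\ge q^{\beta/10}\ge q^{1/10}.
\end{equation}

\begin{lemma}\label{l.tempered}
Let $\mu$ be $\chi$-hyperbolic with $\mu(\Sing)=0$. For $\mu$-a.e. $y$, the function $\rho$ is positive along the orbit of $y$, and $\frac1t\log\rho(\vf^t(y))\to0$ as $t\to\pm\infty$.
\end{lemma}

\begin{proof}
Apply the Oseledets theorem in $\R^m$ at a typical $y\notin\Sing$. By \eqref{e.normal}, $D\vf^t_y$ multiplies the distance from a vector to the tangent space of $M$ by $e^{-2\chi t}$. This holds for $t\geq 0$, and hence for all $t$. So if $E_i\not\subset T_yM$, letting $t\to\pm\infty$ shows that $\lambda_i=-2\chi$. The vector $D\vf^t_yX(y)=X(\vf^ty)$ is bounded, so $X(y)$ lies in a space $E_0$ with $\lambda_0=0$. By $\chi$-hyperbolicity, $E_0=\R X(y)$ and $|\lambda_i|>\chi$ for $i\ne0$.

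Fix $L\ge1$. It suffices to show that, for all large $T$, we have $\rho(z)\ge e^{-KT}$ at every point $z=\vf^t(y)$ with $|t|\le LT$. The error terms below are uniform in such $t$, as $T\to\infty$.

Decompose a unit vector $\xi\in N_z$ as $\sum\xi_i$, with $\xi_i\in D\vf_y^tE_i$. Since $\xi\perp\xi_0$, there is $i\neq0$ with $|\xi_i|\ge1/m$. Let $\pm$ be the sign of $\lambda_i$. The vectors $A^{\pm T}_z\xi$ and $Df_z^{\pm T}\xi$ differ by a multiple of $X$, so they have the same $i$-th component $Df^{\pm T}_z\xi_i$. Its norm is at least $e^{\chi T-o(T)}$, and the projections have norm $e^{o(T)}$. Thus, for large $T$,
$$|A^{\pm T}_z\xi|\ge e^{\chi T-o(T)}\ge5e^{2\ve T},\qquad|X(z)|=e^{o(T)}\ge2e^{-T}.$$

Now let $z'\in M$ satisfy $|z'-z|\le e^{-KT}$. Then $|X(z')|\ge e^{-T}$. By \eqref{e.holder} and \eqref{e.proj}, the norms of $P_{z'}-P_z$ and of $A_{z'}^{\pm T}-A_z^{\pm T}$, for both signs, are at most $C8^Te^{-9T}=o(1)$. So for every unit vector $\xi\in N_{z'}$,
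$$\max_\pm|A^{\pm T}_{z'}\xi|\ge\max_\pm|A^{\pm T}_zP_z\xi|-o(1)\ge4e^{2\ve T}.$$
Hence $z'\in U_T$, and therefore $\rho(z)\ge e^{-KT}$ for large $T$.
\end{proof}

\subsection{The graph}

A \emph{scale} is a number $e^{-\ve h}<\delta$ with $h\in\Z$. We take $\delta$ so small that
\begin{equation}\label{e.sum}
\sum_{q\text{ a scale}}q^{1/2}\le0.1.
\end{equation}
For each scale $q$, fix a finite ordered $q^4$-dense subset $F_q$ of $M$.

\defn{Vertices} The triples $v=(x,q,s)$, where $q$ is a scale, $x\in F_q$ and $s\in\{-1,0,1\}$, such that:
\begin{enumerate}[(G1)]
\item[(G1)] $\bar\rho(x)>q$; and if $s=0$, then $\bar\rho(x)\le5q$.
\end{enumerate}

\defn{Edges} We draw an edge $(x,q,s)\to(x',q',s')$ when:
\begin{enumerate}[(G1)]
\item[(G2)] $|f(x)-x'|\le q^3$ and $e^{-\ve}\le q'/q\le e^\ve$.
\item[(G3)] If $s=1$, then $q'=e^{-\ve}q$. If $s'=-1$, then $q=e^{-\ve}q'$.
\end{enumerate}
We then delete every edge that lies on no closed path.

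\medskip
The sign $s$ points towards a vertex where the scale is comparable to $\bar\rho$. Each scale carries finitely many vertices, so the graph is locally finite. Each remaining edge can be undone by a path of remaining edges, so every finite path with at least one edge extends to a periodic path. Let $\Sigma$ be the Markov shift of this graph. For $\un v\in\Sigma$ we write $v_n=(x_n,q_n,s_n)$.

For each vertex $v=(x,q,s)$, fix $T(v)$ satisfying \eqref{e.T}, and define the disc
$$D(v)=\{p\in x+N_x:|p-x|\le q\}\subset\R^m.$$
Let $\un v\in\Sigma$ and $p\in D(v_n)$. Then $|f(p)-x_{n+1}|\le3q_n$, while $|X(x_{n+1})|\ge\frac12q_n^{1/10}$. So Lemma \ref{l.box} defines $g_n=\Pi_{x_{n+1}}\circ f$ on $D(v_n)$, and
\begin{equation}\label{e.step}
|\tau_{x_{n+1}}(f(p))|\le q_n^{1/2},\qquad|g_n(x_n)-x_{n+1}|\le7q_n^3.
\end{equation}

\subsection{Shadowing}

A \emph{chain} over $\un v\in\Sigma$ is a sequence $\un p$ with $p_n\in D(v_n)$ for all $n$. Its \emph{defect} is the sequence $\mathcal E_n(\un p)=p_{n+1}-g_n(p_n)\in N_{x_{n+1}}$. The chain is \emph{exact} if its defect vanishes.

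\begin{lemma}\label{l.max}
Let $\un p,\un p'$ be chains over $\un v$. Put $\Delta_k=p_k-p'_k$ and $\eta_k=\mathcal E_k(\un p)-\mathcal E_k(\un p')$. For every $n$, with $T=T(v_n)$,
$$|\Delta_n|\le\tfrac12e^{-2\ve T}\max_{|k|\le T}|\Delta_{n+k}|+4^T\max_{-T\le k<T}|\eta_{n+k}|.$$
\end{lemma}

\begin{proof}
Take $n=0$, and put $q=q_0$, $\omega=q^{\beta/10}$ and $z_k=f^k(x_0)$. Then $e^T\le1/\omega$ and $q\le q^\beta=\omega^{10}$. For $|k|\le T$, condition (G2) and \eqref{e.T} give
$$q_k\le q/\omega,\qquad q_k^3\le q^3/\omega,\qquad|X(x_k)|\ge\omega^2.$$
As $f^{\pm1}$ are $2$-Lipschitz, we also have $|z_k-x_k|\le2^{T+1}q^3/\omega\le q$.

Let $-T\le k<T$ and $p\in D(v_k)$. Then $|p-z_k|\le2q/\omega$ and $|f(p)-x_{k+1}|\le3q/\omega$. By Lemma \ref{l.box}, \eqref{e.holder} and \eqref{e.proj},
$$\|Dg_k(p)-A^1_{z_k}\|\le Cq/\omega^3+C(q/\omega)^\beta\le C\omega^7\le\omega^2\le4^{-T}.$$
The discs are convex, so
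$$\Delta_{k+1}=A^1_{z_k}\Delta_k+\zeta_k,\qquad\text{where }|\zeta_k|\le4^{-T}|\Delta_k|+|\eta_k|.$$

For $j=\pm T$ this gives $A^{j-k-1}_{z_{k+1}}\Delta_{k+1}-A^{j-k}_{z_k}\Delta_k=A^{j-k-1}_{z_{k+1}}\zeta_k$. Sum over the $T$ steps between $0$ and $j$. Since $1+2+\dots+2^T\le4^T$, we get
$$|A^j_{x_0}\Delta_0|\le|\Delta_j|+4^T\max_{-T\le k<T}|\zeta_k|\le2\max_{|k|\le T}|\Delta_k|+4^T\max_{-T\le k<T}|\eta_k|.$$
Finally $x_0\in U_T$ and $\Delta_0\in N_{x_0}$, so the left side is at least $4e^{2\ve T}|\Delta_0|$ for one of the two values of $j$.
\end{proof}

\begin{proposition}\label{p.shadow}
Over each $\un v\in\Sigma$ there is a unique exact chain $\un p$. It satisfies $p_n\in M$ and $|p_n-x_n|\le q_n^2$. If two paths agree on $[-L,L]$, then their exact chains satisfy $|p_0-p_0'|\le2e^{-\ve L}$.
\end{proposition}

\begin{proof}
We begin with the last statement, which implies uniqueness. Put $\Delta_k=p_k-p'_k$. Let $n\in[-L,L]$ maximize $e^{-\ve|n|}|\Delta_n|$, and let $T=T(v_n)$. We may assume $\Delta_n\ne0$. Lemma \ref{l.max} involves only the indices in $[n-T,n+T]$. If $|n|+T\le L$, it would give $|\Delta_n|\le\frac12|\Delta_n|$. So $T>L-|n|$, and
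$$|\Delta_0|\le e^{-\ve|n|}|\Delta_n|\le2q_ne^{-\ve|n|}\le2e^{-T-\ve|n|}\le2e^{-\ve L}.$$

For existence, suppose first that $\un v$ has period $\ell$. The $\ell$-periodic chains form a compact convex set $\mathcal B=\prod_{n\in\Z/\ell\Z}D(v_n)$. The defect is a continuous map $\mathcal E:\mathcal B\to\prod_{n\in\Z/\ell\Z}N_{x_{n+1}}$, and both sides have dimension $\ell(m-1)$.

For $a=2,3$ put $\|\xi\|_a=\max_n|\xi_n|/q_n^a$. Divide the inequality of Lemma \ref{l.max} by $q_n^2$. We have $q_{n+k}\le e^{\ve T}q_n$ for $|k|\le T$, and $4^Te^{3\ve T}q_n\le e^{3T}q_n\le\delta^{1/2}$. Hence $\|\Delta\|_2\le\frac12\|\Delta\|_2+\delta^{1/2}\|\eta\|_3$, that is,
$$\|\un p-\un p'\|_2\le2\delta^{1/2}\|\mathcal E(\un p)-\mathcal E(\un p')\|_3\qquad\text{for all }\un p,\un p'\in\mathcal B.$$
In particular $\mathcal E$ is injective.

Let $\un p$ minimize $\|\mathcal E\|_3$ on $\mathcal B$. By \eqref{e.step}, the chain of centers $\un x$ has $\|\mathcal E(\un x)\|_3\le7$. So $\|\un p-\un x\|_2\le28\delta^{1/2}\le1$, and $\un p$ is an interior point of $\mathcal B$. By invariance of domain, $\mathcal E(\mathcal B)$ contains a neighborhood of $\mathcal E(\un p)$. Minimality then forces $\mathcal E(\un p)=0$.

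A general path agrees on each interval $[-L,L]$ with some periodic path. A diagonal limit of the corresponding exact chains is an exact chain with $|p_n-x_n|\le q_n^2$. Lastly, $p_n=\vf^t(p_{n-k})$ with $t\ge0.9k$, and $\dist(p_{n-k},M)\le\delta$. Letting $k\to\infty$ in \eqref{e.normal} gives $p_n\in M$.
\end{proof}

\defn{The coding} With $\un p$ the exact chain over $\un v$, put
$$\pi(\un v)=p_0,\qquad r(\un v)=1+\tau_{x_1}(f(p_0)).$$

Uniqueness gives $\pi(\sigma\un v)=p_1=\vf^{r(\un v)}(\pi(\un v))$. By \eqref{e.step} and \eqref{e.sum}, $|r(\un v)-1|\le q_0^{1/2}\le0.1$.

\subsection{Neighbors have comparable scales}

\begin{lemma}\label{l.compare}
If $(x,q,s)$ and $(x',q',s')$ are neighbors, then $q'\le60q$.
\end{lemma}

\begin{proof}
Fix $y\in M$ and put $Q(t)=\inf_{u\in\R}e^{\ve|u-t|}\rho(\vf^u(y))$. We claim that every itinerary $(v_n,t_n)$ of $y$ satisfies
$$q_n/4\le Q(t_n)\le10q_n.$$
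The lemma follows, because $Q$ does not depend on the itinerary and $Q(t')\le e^\ve Q(t)$ when $|t-t'|\le1$.

We use two facts. First, $|\bar\rho(\vf^{t_j}y)-\bar\rho(x_j)|\le2q_j^2$, by Proposition \ref{p.shadow}. Second, the step from $t_j$ to $t_{j+1}$ has duration within $q_j^{1/2}$ of $1$. So by \eqref{e.sum}, any $k$ steps starting at pairwise distinct scales have total duration between $k-1$ and $k+1$.

\emph{Lower bound.} Given $u$, choose $j$ with $|u-t_j|\le1$. By (G1), $\rho(\vf^uy)\ge\bar\rho(\vf^{t_j}y)\ge q_j/2$. This suffices if $q_j\ge q_n$. Otherwise $q_j=e^{-\ve k}q_n$ with $k\ge1$. By (G2), the path between the indices $n$ and $j$ passes through all intermediate scales, so it contains $k$ steps starting at distinct scales. Hence $|u-t_n|\ge k-2$, and
$$e^{\ve|u-t_n|}\rho(\vf^uy)\ge e^{-2\ve}q_n/2\ge q_n/4.$$

\emph{Upper bound.} Start at the index $n$, and move from $j$ to $j+s_j$ as long as $s_j\ne0$. By (G3), each move multiplies the scale by $e^{-\ve}$, so the walk never turns back. It must stop, since otherwise the scales would tend to $0$ in one direction, contradicting $\un v\in\Sigma^\#$. Suppose it stops at $j$ after $k$ moves. Then $s_j=0$, $q_j=e^{-\ve k}q_n$ and $|t_j-t_n|\le k+1$. By (G1), $\bar\rho(\vf^{t_j}y)\le6q_j$. So $\rho(\vf^uy)\le6q_j$ for some $u$ with $|u-t_n|\le k+2$. Therefore $Q(t_n)\le6e^{2\ve}q_n\le10q_n$.
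\end{proof}

\begin{proof}[Proof of Theorem \ref{t.first}]
\emph{Part (1).} Put $\kappa=\ve/2$, and let $v_0=w_0$. Both $\pi(\un v)$ and $\pi(\un w)$ lie in $D(v_0)$, so their distance is at most $2q_0$. By Proposition \ref{p.shadow} it is also at most $Cd(\un v,\un w)^\ve$. Taking the geometric mean,
$$|\pi(\un v)-\pi(\un w)|\le Cq_0^{1/2}d(\un v,\un w)^\kappa.$$
By \eqref{e.T}, $q_0^{1/2}\le|X(x_0)|\le2|X(\pi(\un v))|$, which gives the estimate for $\pi$. If also $v_1=w_1$, then Lemma \ref{l.box} gives
$$|r(\un v)-r(\un w)|\le C|\pi(\un v)-\pi(\un w)|/|X(x_1)|\le Cd(\un v,\un w)^\kappa.$$
For all other pairs $d(\un v,\un w)\ge e^{-1}$, and the estimate for $r$ is trivial.

\smallskip
\emph{Rigidity.} Property (R1) is the uniqueness in Lemma \ref{l.box}. Under the hypothesis of (R2), put $p_n=\vf^{t_n}(y)$. The same uniqueness shows that $t_{n+1}-t_n-1=\tau_{x_{n+1}}(f(p_n))$. So $\un p$ is the exact chain over $\un v$, and \eqref{e.itin} holds.

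For (R3), let $v=(x,q,s)$. By Lemma \ref{l.compare} and symmetry, the neighbors of $v$ have scales in $[q/60,60q]$, so there are finitely many. Let $u_0=(x',q',s')$ be one of them, and take visits $(v,t)$ and $(u_0,t')$ of a point $y$ with $|t-t'|\le1$. Both $\pi(\un u)$ and $\vf^{t'}(y)$ are within $(q')^2$ of $x'$, and $\vf^t(y)$ is within $q^2$ of $x$. So $p=\vf^{t-t'}(\pi(\un u))$ satisfies $|p-x|\le Cq^2$. By Lemma \ref{l.box} and \eqref{e.T}, $\Pi_x(p)\in D(v)$ and $|\tau_x(p)|\le1$. This proves (R3).

\smallskip
\emph{Part (2).} Let $y$ satisfy the conclusion of Lemma \ref{l.tempered}. Let $b_n$ be the largest scale not exceeding $\bar\rho(f^ny)/2$. Then $2b_n\le\bar\rho(f^ny)\le3b_n$ and $\log b_n=o(|n|)$. Hence the minimum
$$q_n=\min_{k\in\Z}e^{\ve|k|}b_{n+k}$$
is attained, and it is a scale. Let $s_n$ be the sign of the least minimizing $k$. Let $x_n$ be the first point of $F_{q_n}$ within $q_n^4$ of $f^n(y)$. Put $v_n=(x_n,q_n,s_n)$.

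Condition (G1) holds because $\bar\rho$ is $2$-Lipschitz and $q_n\le b_n$, with equality when $s_n=0$. Condition (G2) holds because $e^{-\ve}\le q_{n+1}/q_n\le e^\ve$ and $|f(x_n)-x_{n+1}|\le2q_n^4+q_{n+1}^4$. If $s_n=1$ and $k>0$ is the minimizer, then $q_{n+1}\le e^{\ve(k-1)}b_{n+k}=e^{-\ve}q_n$, so equality holds. The case of the sign $-1$ is symmetric, and (G3) follows.

The vertex $v_n$ is a Borel function of $f^n(y)$, the same function for all $n$, and it takes countably many values. By Poincar\'e recurrence, for $\mu$-a.e. $y$ each $v_n$ recurs infinitely often in both directions. So none of the edges $v_n\to v_{n+1}$ was deleted, and $\un v\in\Sigma^\#$. Put $t_n=n+\tau_{x_n}(f^ny)$. Lemma \ref{l.box} gives $\vf^{t_n}(y)\in D(v_n)$ and $|t_n-n|\le1$. By (R2), $(v_n,t_n)$ is an itinerary of $y$.
\end{proof}

\section{Lexicographic selection: proof of Theorem \ref{t.second}}\label{s.second}

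Fix a rigid coding and a total order $<$ on its vertices. We want to keep only those paths that cannot be left through a smaller vertex and later rejoined by a detour running alongside them. To make this a Markov condition, we record the current positions of all such detours.

Write $w\rightsquigarrow w'$ if there is a path of length $0$, $1$ or $2$ from $w$ to $w'$. The three lengths allow for two itineraries of the same point to drift out of step.

\defn{The graph of $\wh\Sigma$} The vertices are the pairs $(v,S)$ with $S\subset\Nb(v)\setminus\{v\}$. There is an edge $(v,S)\to(v',S')$ when $v\to v'$ and
\begin{equation}\label{e.update}
S'=\{w'\in\Nb(v'):\ (v\to w'\text{ and }w'<v')\ \text{ or }\ (w\rightsquigarrow w'\text{ for some }w\in S)\}.
\end{equation}
The map $\iota$ forgets the sets $S$.

\medskip
By (R3), finitely many pairs lie over each $v$. So the new graph is locally finite, and $\wh\Sigma^\#=\iota^{-1}(\Sigma^\#)$. We say that an itinerary \emph{lifts} if its path lies in $\iota(\wh\Sigma)$.

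\begin{lemma}\label{l.greedy}
If $y$ has an itinerary, then it has one that lifts.
\end{lemma}

\begin{proof}
Fix an itinerary $(v^*_n,t^*_n)$ of $y$. Every visit $(w,t)$ of $y$ has $|t-t_n^*|\le1$ for some $n$. Then $w\in\Nb(v_n^*)$, and by (R1) the pair $(w,n)$ determines $t$. So each bounded time interval contains finitely many visits of $y$.

Given a visit $a$, consider the visits that come immediately after $a$ in some itinerary of $y$. By (R1) they have distinct vertices. Let $\Theta(a)$ be the one with the least vertex. The map $\Theta$ advances time by an amount in $[0.9,1.1]$, so it is finite-to-one. There are arbitrarily early visits, so for every $k$ the image of $\Theta^k$ contains one of the finitely many visits with time in $[0,2]$. By K\"onig's lemma, $\Theta$ has a bi-infinite orbit $(v_n,t_n)_{n\in\Z}$.

The path $\un v$ passes through the finite set $\Nb(v_n^*)$ within time $1$ of each $t_n^*$. Since $\un v^*\in\Sigma^\#$, it follows that $\un v\in\Sigma^\#$. By (R2), $(v_n,t_n)$ is an itinerary of $y$. We show that it lifts.

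A \emph{detour} is a finite sequence $w_{i+1},\dots,w_j$, with $i<j$, such that
$$v_i\to w_{i+1},\qquad w_{i+1}<v_{i+1},\qquad w_{i+1}\rightsquigarrow\cdots\rightsquigarrow w_j,\qquad w_n\in\Nb(v_n)\ \text{ for }i<n\le j.$$
Let $S_j$ be the set of last terms of the detours ending at index $j$. These sets satisfy \eqref{e.update} along $\un v$. It remains to prove that $v_j\notin S_j$.

Suppose that a detour has $w_j=v_j$. Let $\un u\in\Sigma^\#$ be the path that equals $\un v$ up to index $i$, goes to $u_{i+1}=w_{i+1}$, follows the detour with its intermediate vertices, and then continues with $v_{j+1},v_{j+2},\dots$ There is a map $k:\Z\to\Z$ with
$$k(i)=i,\qquad0\le k(n+1)-k(n)\le2,\qquad u_{k(n)}\in\Nb(v_n)\quad\text{for all }n.$$
The point $y'=\vf^{-t_i}(\pi(\sigma^i\un u))$ has an itinerary $(u_n,t'_n)$ with $t_i'=t_i$. By (R3), there are times $\theta_n$ with $\vf^{\theta_n}(y')\in D(v_n)$ and $|\theta_n-t'_{k(n)}|\le2$. We can take $\theta_i=t_i$. Since $|\theta_{n+1}-\theta_n|\le6.2$, property (R2) gives
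$$\vf^{t_i}(y')=\pi(\sigma^i\un v)=\vf^{t_i}(y).$$
So $y'=y$. Thus in some itinerary of $y$, the visit $(v_i,t_i)$ is followed by the vertex $w_{i+1}<v_{i+1}$. This contradicts the definition of $\Theta$.
\end{proof}

\begin{lemma}\label{l.diamond}
If two itineraries of $y$ both lift and share two visits, then they share all the visits in between.
\end{lemma}

\begin{proof}
Suppose not, and call the itineraries $(v_n,t_n)$ and $(v'_n,t'_n)$. After shifting indices, they agree at some index $i$, differ at $i+1$, and share a later visit. By (R1), $v_{i+1}\neq v'_{i+1}$. By symmetry we may assume $v'_{i+1}<v_{i+1}$. Let $(v_j,t_j)$, with $j>i$, be the later common visit, and let $(v_n,S_n)$ be a lift of $\un v$.

For each $n$, choose $k(n)$ minimizing $|t'_{k(n)}-t_n|$. This minimum is at most $0.55$, so $v'_{k(n)}\in\Nb(v_n)$. As $0.9\le r\le1.1$, we have $k(i+1)=i+1$ and $0\le k(n+1)-k(n)\le2$. By \eqref{e.update} and induction, $v'_{k(n)}\in S_n$ for all $n>i$. For $n=j$ this says that $v_j\in S_j$, which is forbidden.
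\end{proof}

\begin{proof}[Proof of Theorem \ref{t.second}]
Let $y$ have an itinerary $(v_n^*,t_n^*)$. The preimages of $y$ in $\wh\Sigma^\#_{\wh r}$ correspond to the lifted itineraries $(v_n,S_n,t_n)$ of $y$ with $t_0\le0<t_1$. By Lemma \ref{l.greedy} there is at least one.

Choose vertices $a,b$ such that $v_i^*=a$ for infinitely many $i<0$ and $v_j^*=b$ for infinitely many $j>0$. We show that the number of preimages is at most
$$B=\#\Nb(b)\cdot\sum_{w\in\Nb(a)}2^{\#\Nb(w)}.$$

Suppose that there are $B+1$ distinct preimages. Fix such indices $i$ and $j$, far from $0$. For each preimage, record its pair $(v,S)$ at a visit within time $1$ of $t_i^*$, and its vertex at a visit within time $1$ of $t_j^*$. There are at most $B$ possible records, so two preimages have the same record. By (R1) they share both visits. By Lemma \ref{l.diamond} they share all visits in between. By \eqref{e.update} their sets $S$ agree there too.

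One pair of preimages occurs in this way for a sequence of choices with $i\to-\infty$ and $j\to+\infty$. These two preimages are equal, a contradiction.
\end{proof}

\section{Proof of the Main Theorem}

Multiplying $X$ and $\chi$ by a constant does not change the set of measures to be coded. It is undone by multiplying the roof by that constant, which does not affect the Bowen--Walters metric. So we may apply Theorem \ref{t.first}, and then Theorem \ref{t.second}. We claim that $(\wh\Sigma,\wh r,\wh\pi)$ has the required properties.

Its graph is locally finite. Every point in the image of $\wh\Sigma^\#_{\wh r}$ has an itinerary, so parts (2) and (3) follow from the two theorems. The map $\iota$ is one-block, hence $1$-Lipschitz. So $\wh r$ and $\wh\pi$ satisfy the estimates of Theorem \ref{t.first}(1). We drop the hats and deduce part (1).

Let $v_0=w_0$ and $|t|,|t'|\le3$. The normalization of Section \ref{s.first} and Theorem \ref{t.first}(1) give
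\begin{equation}\label{e.final}
|\vf^t(\pi(\un v))-\vf^{t'}(\pi(\un w))|\le C|X(\vf^t(\pi(\un v)))|\,\big(|t-t'|+d(\un v,\un w)^\kappa\big).
\end{equation}
This proves the $X$-scaled estimate for pairs with $v_0=w_0$ and $d_r(z,z')\ge e^{-2}$.

Now join any two points $z,z'$ by a broken line of length $\ell<e^{-2}$. Lift it to $\Sigma\times\R$, starting at the representative $(\un v,\theta)$ of $z$ with $0\le\theta<1$. The lift stays at heights in $(-1,2)$. As $\sigma^{\pm1}$ are $e$-Lipschitz, each horizontal segment has length at least $e^{-2}$ times the distance in $\Sigma$ between its ends. So the lift ends at a representative $(\un w,\theta')$ of $z'$ with
$$|\theta-\theta'|\le\ell,\qquad d(\un v,\un w)\le e^2\ell<1.$$
In particular $v_0=w_0$. We have $\pi_r(z)=\vf^t(\pi(\un v))$ and $\pi_r(z')=\vf^{t'}(\pi(\un w))$, where
$$t=\int_0^\theta r(\sigma^{\lfloor u\rfloor}\un v)\,du,\qquad t'=\int_0^{\theta'}r(\sigma^{\lfloor u\rfloor}\un w)\,du.$$
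Since $r$ is $\kappa$-H\"older, $|t-t'|\le C\ell^\kappa$. By \eqref{e.final}, $|\pi_r(z)-\pi_r(z')|\le C|X(\pi_r(z))|\,\ell^\kappa$. Letting $\ell\to d_r(z,z')$ gives the $X$-scaled estimate for all pairs with $d_r(z,z')<e^{-2}$. Since $M$ is compact, $\pi_r$ is also H\"older continuous on the whole of $\Sigma_r$. \qed

\end{document}
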